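\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\0}{\mathtt{0}}
\newcommand{\1}{\mathtt{1}}
\newcommand{\eps}{\varepsilon}

\title{All admissible large sets\\of three binary subspace $2$-designs exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all $k$ and $v$ for which a large set $\LS_2[3](2,k,v)$ exists. The divisibility conditions are sufficient, without any exception. Explicitly, the condition is $2\le (v\bmod 2\cdot3^j)<(k\bmod 2\cdot 3^j)$ for some $j\ge1$. The case $j=1$ is due to Kiermaier, Laue and Wassermann.

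The result follows from a reduction theorem for every field, every strength $t\ge2$ and every prime number $N$ of designs: if all admissible large sets exist up to an explicit dimension, which is $8$ in the above case, then they exist in all dimensions. The proof is constructive. The small Schubert cells of the Gra{\ss}mannian are partitioned by means of smaller large sets. The other cells are cut into cosets of matrix codes, which are distributed according to an integral solution of a linear system.
\end{abstract}

\section{Introduction}
Let $V$ be a $v$-dimensional vector space over $\GF(q)$ and let $0\le t\le k\le v$. A set of $k$-subspaces of $V$ is a \emph{$t$-$(v,k,\lambda)_q$ subspace design} if every $t$-subspace is contained in exactly $\lambda$ of its members. A \emph{large set} $\LS_q[N](t,k,v)$ is a partition of the set of all $k$-subspaces into $N$ such designs with a common $\lambda$. Counting the blocks through an $i$-subspace gives the necessary conditions
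\begin{equation}\label{eq:adm}
 N \ \Big|\ \qb{v-i}{k-i}\qquad\text{for all } i\in\{0,\dots,t\}.
\end{equation}
The parameters are \emph{admissible} if \eqref{eq:adm} holds, and \emph{realizable} if the large set exists.

Subspace designs go back to Cameron \cite{Cam} and Delsarte \cite{Del76}, and the first nontrivial examples with $t=2$ are due to Thomas \cite{Tho}. Fazeli, Lovett and Vardy \cite{FLV} showed that nontrivial designs exist for every $t$. For single designs with fixed $q,t,k,\lambda$, Keevash, Sah and Sawhney \cite{KSS} proved that the divisibility conditions suffice once $v$ is large enough.

For large sets with $t\ge2$, the known series are obtained by recursion from small examples found by computer. Braun, Kiermaier, Kohnert and Laue \cite{BKKL} developed the recursion and derived series with $N=2$ and $q\in\{3,5\}$. Over the binary field, an $\LS_2[3](2,3,8)$ was found by Braun, Kohnert, \"Osterg{\aa}rd and Wassermann \cite{BKOW}. Kiermaier, Laue and Wassermann \cite{KLW} added an $\LS_2[3](2,4,8)$ and deduced that an $\LS_2[3](2,k,v)$ exists whenever $2\le(v\bmod 6)<(k\bmod 6)$. To our knowledge, all other admissible cases have remained open, beginning with $\LS_2[3](2,6,20)$. We settle all of them.

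\begin{theorem}\label{thm:main}
For integers $2\le k\le v$, the following are equivalent.
\begin{enumerate}
\item[(i)] There exists an $\LS_2[3](2,k,v)$.
\item[(ii)] The parameters $\LS_2[3](2,k,v)$ are admissible.
\item[(iii)] There is a $j\ge1$ with $2\le (v\bmod 2\cdot3^j)<(k\bmod 2\cdot3^j)$.
\end{enumerate}
\end{theorem}

The series of \cite{KLW} has density $1/6$ among all pairs $(k,v)$, whereas the pairs in Theorem~\ref{thm:main} have density $1$ (Remark~\ref{rem:density}). For designs on sets, a comparable statement is Ajoodani-Namini's theorem \cite{AN} for $N=2$ and $t=2$.

Theorem~\ref{thm:main} follows from the two known large sets in dimension $8$ and a general reduction to small dimensions. No further computer search is involved.

\begin{theorem}\label{thm:red}
Let $t\ge2$, let $N$ be a prime not dividing the prime power $q$, and let $d$ be the multiplicative order of $q$ modulo $N$. Let $m_0$ be the smallest number of the form $dN^j$, $j\ge0$, such that $m_0\ge3t$ if $N$ is odd and $m_0\ge4t$ if $N=2$.
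If all admissible $\LS_q[N](t,k,v)$ with $v\le m_0+t$ are realizable, then all admissible $\LS_q[N](t,k,v)$ are realizable.
\end{theorem}

The recursion of \cite{BKKL} needs a decomposition of the whole Gra{\ss}mannian into pieces that can each be divided evenly among the $N$ designs. We show in Section~\ref{sec:method} that it is enough for such pieces to cover the small Schubert cells and to avoid certain large ones. A covering of this kind is constructed in Section~\ref{sec:cover}, and the theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}
Following \cite{BKKL}, a set of $k$-subspaces is \emph{$(N,t)$-partitionable} if it can be split into $N$ parts such that every subspace of dimension at most $t$ lies in equally many members of each part. Disjoint unions of such sets are again $(N,t)$-partitionable. An $\LS_q[N](t,k,v)$ exists if and only if the set of all $k$-subspaces is $(N,t)$-partitionable.

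We use the following known constructions. By convention, all parameters with $t=-1$ are realizable.

\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
\item[(a)] \cite[Cor.~19]{KL} If $\LS_q[N](t,k,v)$ is realizable, then so is its dual $\LS_q[N](t,v-k,v)$. For $t\ge1$, so are $\LS_q[N](t-1,k-1,v-1)$ and $\LS_q[N](t-1,k,v-1)$.
\item[(b)] \cite[Cor.~20]{KL} If $\LS_q[N](t,k-1,v-1)$ and $\LS_q[N](t,k,v-1)$ are realizable, then so is $\LS_q[N](t,k,v)$.
\item[(c)] \cite{BKKL}, \cite[Sect.~2]{KLW} Let $0\le e\le v-k-1$. Suppose that for every $i\in\{0,\dots,k\}$ there are $t_1,t_2\ge-1$ with $t_1+t_2+1\ge t$ such that $\LS_q[N](t_1,i,e+i)$ and $\LS_q[N](t_2,k-i,v-e-i-1)$ are realizable. Then $\LS_q[N](t,k,v)$ is realizable.
\end{enumerate}
\end{proposition}

The Gaussian binomial coefficients in \eqref{eq:adm} are congruent to $1$ modulo $q$, so admissibility forces $\gcd(N,q)=1$. The next lemma is the $q$-analog of a criterion of Khosrovshahi and Tayfeh-Rezaie \cite{KT}.

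\begin{lemma}\label{lem:adm}
Let $N$ be a prime not dividing $q$, let $d$ be the order of $q$ modulo $N$, and put $M=\{dN^j\mid j\ge0\}$. Then $\LS_q[N](t,k,v)$ is admissible if and only if $t\le(v\bmod m)<(k\bmod m)$ for some $m\in M$.
\end{lemma}
\begin{proof}
The number $\qb vk$ is the product of the cyclotomic values $\Phi_m(q)$ over all $m$ with $(v\bmod m)<(k\bmod m)$, and $N$ divides $\Phi_m(q)$ exactly for $m\in M$. This proves sufficiency, and necessity for $t=0$.

Let the parameters be admissible with $t\ge1$. By induction there is an $m\in M$ with $t-1\le(v\bmod m)<(k\bmod m)$, and we may assume $(v\bmod m)=t-1$. Condition \eqref{eq:adm} for $i=t$ gives an $m'\in M$ such that the remainders $x$ and $y$ of $v-t$ and $k-t$ modulo $m'$ satisfy $x<y$. Since $v-t\equiv-1\pmod m$, we have $m'\nmid m$, and hence $m\mid m'$. Now $(y\bmod m)=(k\bmod m)-t<m-t$ implies $y+t<m'$. So $v$ and $k$ have the remainders $x+t<y+t$ modulo $m'$.
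\end{proof}

For fixed $q$, $N$ and $t$, consider the statement
\[
 (R_m)\qquad \LS_q[N](t,k,m+t)\text{ is realizable for all $k$ with } t<k<m.
\]
When the modulus $m$ is clear, we write $\bar x$ for $x\bmod m$. It is convenient to use $a=k$ and $b=v-k$ as parameters. Then $t\le\bar v<\bar k$ is equivalent to $\bar a+\bar b\ge m+t$. The following lemma is the argument of \cite{KLW} for an arbitrary modulus.

\begin{lemma}\label{lem:periodic}
Let $m\ge t+2$ and assume $(R_m)$. If $0\le s\le t$ and $a,b\ge0$ satisfy $\bar a+\bar b\ge m+s$, then $\LS_q[N](s,a,a+b)$ is realizable.
\end{lemma}
\begin{proof}
We use Proposition~\ref{prop:known} and induction on $a+b$. Note that $\bar a,\bar b>s$.

First let $a,b<m$. If $a+b=m+s$, choose $a\le a'<m$ and $b\le b'<m$ with $a'+b'=m+t$, and apply (a) $t-s$ times to an $\LS_q[N](t,a',m+t)$. If $a+b>m+s$, apply (b).

Otherwise we may assume $b\ge m$ by duality, and we apply (c) with $e=m-1$. The two large sets needed for the index $i$ belong to the pairs $(i,m-1)$ and $(a-i,b-m)$. By induction, we can take $(t_1,t_2)=(s,-1)$ if $\bar\imath>s$, and $(t_1,t_2)=(\bar\imath-1,s-\bar\imath)$ if $\bar\imath\le s$.
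\end{proof}

Next we recall the Schubert cells. Let $W(a,b)$ be the set of words with $a$ letters $\1$ and $b$ letters $\0$. For a word $w$, let $|w|_0$ and $|w|_1$ be its numbers of zeros and ones. Its \emph{area} $A(w)$ is the number of pairs $i<j$ with $w_i=\0$ and $w_j=\1$.

Fix a maximal chain $U_0<U_1<\dots<U_v=V$. The word of a subspace $K$ is given by $w_i=\dim(K\cap U_i)-\dim(K\cap U_{i-1})$. The \emph{cell} $C_w$ consists of all subspaces with word $w$, and $C_P$ denotes the union of the cells $C_w$ with $w\in P$. The cells are the orbits of the stabilizer of the chain in $\operatorname{GL}(V)$. Using echelon forms and moving the pivot columns to the front, the members of $C_w$, $w\in W(a,b)$, are the row spaces of the matrices $(I_a\mid X)$. Here $X$ runs through the space $F_w$ of $a\times b$ matrices supported on a fixed set of $A(w)$ positions, the Ferrers diagram of $w$. In particular, $\#C_w=q^{A(w)}$.

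The last lemma of this section is a special case of the Basic Lemma of \cite{BKKL}.

\begin{lemma}\label{lem:box}
If $\LS_q[N](t,a',a'+b')$ is realizable and $P=u\,W(a',b')\,u'$ for some words $u$ and $u'$, then $C_P$ is $(N,t)$-partitionable.
\end{lemma}
\begin{proof}
Attach the letters of $u$ and $u'$ one at a time. Deleting the last letter corresponds to the map $\pi(K)=K\cap U_{v-1}$, and deleting the first one to $\pi(K)=(K+U_1)/U_1$. Given $T$ and $K'$, consider the subspaces $K\ge T$ with $\pi(K)=K'$ which have the prescribed new letter. There are none unless $\pi(T)\le K'$. If $\pi(T)\le K'$, their number is $0$, $1$ or a power of $q$, and it depends only on $T$ and $\dim K'$. Since $\dim\pi(T)\le\dim T$, pulling back a partition along $\pi$ preserves the required property.
\end{proof}

\section{The method of balancing cells}\label{sec:method}
Let $\Q W(a,b)$ be the space of formal linear combinations of words, and write $x_w$ for the coefficient of $w$ in $x$. If every one of a word $\rho$ stands at the position of a one of $w$, we write $\rho\subseteq w$ and let $\rho|_w$ be the subword of $\rho$ at the positions of the ones of $w$. Define linear maps by
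\[
 \partial_i w=\sum_{\rho\subseteq w,\ |\rho|_1=i} q^{A(\rho|_w)}\,\rho .
\]
A subspace $K\in C_w$ carries the maximal chain formed by the $K\cap U_j$, and its subspaces in $C_\rho$ form the cell of $\rho|_w$ for this chain. So $K$ contains exactly $(\partial_iw)_\rho$ members of $C_\rho$, where $i=|\rho|_1$. Double counting gives
\begin{equation}\label{eq:count}
 \#\{K\in C_w\mid T\le K\}=q^{A(w)-A(\rho)}(\partial_iw)_\rho\qquad\text{for all }T\in C_\rho .
\end{equation}
Thus $\partial_i$ is a rescaled Kramer--Mesner matrix of the Borel subgroup; such matrices were studied by Braun \cite{Bra}. We write $x\sim_t y$ if $\partial_ix=\partial_iy$ for all $i\le t$. For $t\le a$ this already follows from $\partial_tx=\partial_ty$, because counting chains gives $\partial_i\partial_t=\qb{a-i}{t-i}\partial_i$.

Our first step is to cut the large cells into equivalent pieces of one common size $q^c$. For $t\ge2$ and $v=a+b$ put
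\begin{equation}\label{eq:c}
 c=t(v-t)+\eps,\qquad\text{where $\eps=0$ for $t=2$ and $\eps=1$ for $t\ge3$.}
\end{equation}
The proof combines Delsarte's duality between rank-metric codes and designs of matrices \cite{Del78} with Varshamov's greedy choice of a check matrix. Rank-metric codes inside Schubert cells are familiar from the subspace codes of Etzion and Silberstein \cite{ES}.

\begin{lemma}\label{lem:split}
Let $2\le t\le a$ and $w\in W(a,b)$ with $A(w)\ge c$. Then $C_w$ is $(q^{A(w)-c},t)$-partitionable.
\end{lemma}
\begin{proof}
Call an element of $F=F_w$ \emph{bad} if it agrees on the Ferrers diagram with some $a\times b$ matrix of rank at most $t$. We construct a linear map $H\colon F\to\GF(q)^c$ whose kernel contains no nonzero bad element.

Consider the matrices of rank at most $t$ with entry $1$ in a given position $(i,j)$. The columns of such a matrix lie in a $t$-subspace of $\GF(q)^a$ on which the $i$th coordinate does not vanish. Hence the number of these matrices is at most
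\[
 q^{a-t}\qb{a-1}{t-1}q^{tb-1}<q^c .
\]
Here we used $\qb{a-1}{1}<q^{a-1}$ for $t=2$, and the standard bound $\qb{a-1}{t-1}<4q^{(t-1)(a-t)}$ for $t\ge3$. Order the positions of the diagram and choose the images of the unit matrices one after another. Each bad element whose last nonzero entry is a $1$ in the current position forbids one value, so a choice is always possible. As scalar multiples of bad elements are bad, this gives $H$.

Use the standard bilinear form on $F$, and let $G\le F$ be a $c$-subspace containing $(\ker H)^\perp$. We claim that $YG=YF$ for every $t\times a$ matrix $Y$. Otherwise, some functional $X\mapsto\langle Z,YX\rangle=\langle Y^{\top}Z,X\rangle$ vanishes on $G$ but not on $F$. Then the restriction of $Y^{\top}Z$ to the diagram is a nonzero bad element of $G^\perp\le\ker H$, a contradiction.

A subspace of dimension at most $t$ is the row space of a matrix $(Y\mid Z)$ with $t$ rows. It lies in the row space of $(I_a\mid X)$ if and only if $YX=Z$. Since $YG=YF$, this equation has equally many solutions in all cosets of $G$ in $F$.
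\end{proof}

We call the parts in Lemma~\ref{lem:split} \emph{bundles}. Their number in a cell is a power of $q$, so they cannot be shared equally among $N$ designs. The resulting errors will be moved to a special family of large cells. Define the \emph{rank} of a word $w$ as
\[
 \min\{\,|u|_1+|u'|_0 \ :\ w=uu'\,\}.
\]
Up to conventions, this is the rank of a set introduced by Frankl \cite{Fra}. The corresponding lattice paths were used for subspaces by Frumkin and Yakir \cite{FY}, and Lemma~\ref{lem:indep} below is in the spirit of these papers.

\begin{lemma}\label{lem:rank}
Let $t\le a\le b$ and let $w\in W(a,b)$ have rank at most $t$. Then $w$ has at most $t$ ones among its first $b$ letters.
\end{lemma}
\begin{proof}
If there are $j$ such ones, then there are $j$ zeros among the last $a$ letters. So every factorization $w=uu'$ has $|u|_1\ge j$ or $|u'|_0\ge j$.
\end{proof}

\begin{lemma}\label{lem:indep}
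Let $R=\{0\}$ or $R=\Z[1/q]$, let $t\ge-1$, and let $x\in\Q W(a,b)$ be supported on words of rank at most $t$. If $\partial_ix$ has coefficients in $R$ for all $i\le t$, then so has $x$.
\end{lemma}
\begin{proof}
We use induction on $a+b$. The claim is trivial if $t=-1$ or $ab=0$. Otherwise, sort the words by their first letter, $x=\0x_0+\1x_1$. Then
\[
 \partial_ix=\0(\partial_ix_0+q^i\partial_ix_1)+\1\,\partial_{i-1}x_1 .
\]
So $\partial_ix_1$ and $\partial_ix_0$ have coefficients in $R$ for $i\le t-1$, and so has $\partial_tx_0+q^t\partial_tx_1$. All words in $x_0$ and $x_1$ have rank at most $t$.

One of the two vectors is even supported on words of rank at most $t-1$. For $t\ge b$ this holds for $x_0$, whose words have only $b-1$ zeros. For $t<b$ it holds for $x_1$, because the rank of a word in $x$ cannot be attained with empty $u$. By induction, this vector has coefficients in $R$. Hence so has the image of the other vector under $\partial_t$, and induction applies to that vector as well.
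\end{proof}

Conversely, every word is equivalent to a combination of words of small rank. It is essential that the coefficients are integers and that they are small compared with the sizes of the cells. Put
\[
 \|x\|=\sum_w |x_w|\,q^{-A(w)},\qquad E_t(a)=\prod_{i=0}^{t-1}\bigl(6(a-i)-4\bigr).
\]
A word \emph{dominates} another one if each of its suffixes has at least as many ones as the suffix of the same length of the other word.

\begin{lemma}\label{lem:straight}
Let $0\le t<a\le b$ and $w\in W(a,b)$. There is an integral vector $x\sim_t w$, supported on words of rank at most $t$ which dominate $w$, such that
\[
 \|x\|\le E_t(a)\,q^{-(a-t)b}.
\]
\end{lemma}
\begin{proof}
We use induction on $t$. For $t=0$ take $x=\0^b\1^a$. Let $t\ge1$. For $0\le p\le a+b-2$ define a linear map $J_p\colon\Q W(a-1,b-1)\to\Q W(a,b)$ by
\[
 J_p(gg')=q^{|g'|_1}(g\1\0g'-g\0\1g'),\qquad\text{where $g$ has length $p$.}
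\]
Let $\rho=\sigma\mu\sigma'$ have $i$ ones, with $\sigma$ of length $p$ and $\mu$ of length $2$. For $\mu\in\{\0\0,\1\1\}$, the coefficient of $\rho$ in $\partial_iJ_p(gg')$ is zero. For $\mu\in\{\1\0,\0\1\}$, the additional one contributes $|g|_1-|\sigma|_1$ to the area of the restricted word. So the coefficient is
\[
 \pm\, q^{a-1-|\sigma|_1}\,\bigl(\partial_{i-1}(gg')\bigr)_{\sigma\sigma'},
\]
with a sign depending only on $\mu$. Consequently, $y\sim_{t-1}y'$ implies $J_py\sim_tJ_py'$.

Transform $w$ into $\0^b\1^a$ by steps $u\1\0u'\to u\0\1u'$. Summing over the steps gives
\[
 w=\0^b\1^a+\sum q^{-|u'|_1}J_p(uu'),
\]
where $p$ is the length of $u$. In each summand, replace $uu'$ by a vector $x'\sim_{t-1}uu'$ from the induction hypothesis. The result is a vector $x\sim_tw$.

Let $gg'$ occur in $x'$, with $g$ of length $p$. It dominates $uu'$, so $|g'|_1\ge|u'|_1$, and $x$ is integral. The words $g\1\0g'$ and $g\0\1g'$ dominate $u\1\0u'$ and hence $w$. Their rank is at most $t$, because inserting $\1\0$ or $\0\1$ raises the rank by at most one.

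It remains to bound the norm. For a given step put $i=|u'|_1$ and $j=|u|_0$, so that $p=a-1-i+j$. Lemma~\ref{lem:rank} gives $|g|_0\ge\min(p,b-1)-(t-1)$, that is,
\[
 i+|g|_0\ge a-t+\min(j,\ i+b-a).
\]
Moreover, $A(g\1\0g')=A(gg')+|g|_0+|g'|_1$, and $A(g\0\1g')$ is larger by one. Together with $\|x'\|\le E_{t-1}(a-1)q^{-(a-t)(b-1)}$, this yields
\[
 \|q^{-i}J_px'\|\le\tfrac32\cdot2^{-\min(j,\,i+b-a)}\,E_{t-1}(a-1)\,q^{-(a-t)b}.
\]
The pair $(i,j)$ identifies the two letters that are exchanged, so it occurs in at most one step. Since $a\ge2$,
\[
 \sum_{i=0}^{a-1}\sum_{j=0}^{b-1}2^{-\min(j,\,i+b-a)}
 \le\sum_{i=0}^{a-1}\bigl(2+(a-1-i)2^{-i}\bigr)=4a-4+2^{2-a}\le4a-3 .
\]
Finally, $\|\0^b\1^a\|\le\frac12q^{-(a-t)b}$ and $\frac32(4a-3)+\frac12=6a-4$.
\end{proof}

We can now complete a partial large set.

\begin{proposition}\label{prop:complete}
Let $2\le t<a\le b$, $v=a+b$ and $N\ge2$, and let $\LS_q[N](t,a,v)$ be admissible. Assume that
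\begin{equation}\label{eq:room}
 N(N-1)\binom vt E_t(a)\le q^{(a-t)b-c}.
\end{equation}
Suppose that $P\subseteq W(a,b)$ contains all words of area less than $c$ and no word of rank at most $t$, and that $C_P$ is $(N,t)$-partitionable. Then $\LS_q[N](t,a,v)$ is realizable.
\end{proposition}
\begin{proof}
Put $h_w=0$ for $w\in P$. For $w\notin P$, let $h_w=q^{A(w)-c}$ be the number of bundles in $C_w$. Take $z_w$ bundles from each cell $C_w$. By \eqref{eq:count}, an $i$-subspace $T\in C_\rho$ with $i\le t$ lies in exactly $q^{c-A(\rho)}(\partial_iz)_\rho$ members of their union. So it suffices to write $h$ as a sum of nonnegative integral vectors $z^1,\dots,z^N$ with $z^l\sim_th/N$.

Let $S$ be the linear map which sends each word to the vector of Lemma~\ref{lem:straight}. It preserves integrality, and $Sx\sim_tx$ for all $x$. By Lemma~\ref{lem:indep} with $R=\{0\}$, the relation $x\sim_ty$ implies $Sx=Sy$.

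\emph{Step 1: $S(h/N)$ is integral.} Let $T\in C_\rho$ have dimension $i\le t$. The number of all $a$-subspaces through $T$ is divisible by $N$, and so is the number of those in $C_P$. Hence $q^{c-A(\rho)}(\partial_ih)_\rho$ is a multiple of $N$, and $\partial_i(h/N)$ has coefficients in $\Z[1/q]$. By Lemma~\ref{lem:indep}, the coefficients of $S(h/N)$ lie in $\Z[1/q]\cap\frac1N\Z=\Z$.

\emph{Step 2: Rounding.} We use the standard fact that a vertex of a polytope with few equations has few fractional coordinates. Consider all tuples $(x^1,\dots,x^N)$ with
\[
 \lfloor h_w/N\rfloor\le x^l_w\le\lceil h_w/N\rceil,\qquad
 \sum_{l}x^l=h,\qquad \partial_tx^l=\partial_t(h/N)\quad(l<N).
\]
They form a rational polytope containing $(h/N,\dots,h/N)$, and $x^l\sim_th/N$ holds for all $l\le N$. Choose a vertex, and let $B$ be the set of words $w$ for which some $x^l_w$ is not an integer. For $w\in B$ there are at least two such $l$. So the perturbations of the non-integral entries that preserve $\sum_lx^l$ form a space of dimension at least $\#B$. There are only $(N-1)\binom vt$ further equations, and therefore $\#B\le(N-1)\binom vt$.

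Round the entries at the words of $B$ up or down so that their sums are preserved. This gives integral vectors $y^l$ with $\sum_ly^l=h$ and $y^l_w\ge\lfloor h_w/N\rfloor$. The vector $x^l-y^l$ is supported on $B$, and its entries lie in $[-1,1]$.

\emph{Step 3: Correction.} Put
\[
 z^l=y^l+S(x^l-y^l)=y^l+S(h/N)-Sy^l .
\]
These vectors are integral by Step~1, their sum is $h$, and $z^l\sim_tx^l\sim_th/N$. If $w$ has rank greater than $t$, then $z^l_w=y^l_w\ge0$. Otherwise $w\notin P$, and Lemma~\ref{lem:straight} and \eqref{eq:room} give
\[
 |z^l_w-y^l_w|\le q^{A(w)}(N-1)\binom vtE_t(a)\,q^{-(a-t)b}\le h_w/N .
\]
Thus $z^l_w>-1$, and the integer $z^l_w$ is nonnegative.
\end{proof}

\section{A covering of the small cells}\label{sec:cover}
In this section we fix $t\ge2$ and a modulus $m\ge3t$, and put $r=m-1-t$. A pair $(a',b')$ of nonnegative integers is \emph{good} if $\overline{a'}+\overline{b'}\ge m+t$. In that case $a',b'>t$. A \emph{box} is a set of words $u\,W(a',b')\,u'$ with $(a',b')$ good. If $(R_m)$ holds, then by Lemmas~\ref{lem:periodic} and~\ref{lem:box}, $C_P$ is $(N,t)$-partitionable for every disjoint union $P$ of boxes.

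Let $f(x)$ be the number of $y\in\{1,\dots,x\}$ with $\bar y>t$.

\begin{lemma}\label{lem:cover}
For all $a,b\ge0$, the words in $W(a,b)$ of area less than $mf(a)\lfloor b/m\rfloor$ are contained in a disjoint union of boxes in $W(a,b)$. The same is true for the words of area less than $mf(b)\lfloor a/m\rfloor$.
\end{lemma}
\begin{proof}
Reversing the words and exchanging the two letters preserves areas and boxes, and it interchanges the two claims. So in an induction on $a+b$ it suffices to prove the first one. We may assume $a,b\ge1$, and we treat the two parts of
\[
 W(a,b)=W(a-1,b)\,\1\ \cup\ W(a,b-1)\,\0
\]
separately. For the first part the induction hypothesis applies, because $A(w\1)=A(w)+b$ and $f(a-1)\ge f(a)-1$.

For the second part we have $A(w\0)=A(w)$. If $\bar b\ne0$, use the first claim for $(a,b-1)$. If $\bar b=0$ and $\bar a>t$, then $(a,b-1)$ is good, and the whole part is a box. If $\bar b=0$ and $\bar a\le t$, then $f(a)=r\lfloor a/m\rfloor$ and $f(b-1)=rb/m$. Hence $mf(a)\lfloor b/m\rfloor=mf(b-1)\lfloor a/m\rfloor$, and we use the second claim for $(a,b-1)$.
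\end{proof}

These boxes might contain words of small rank. To prevent this, we first split off a prefix and a suffix.

\begin{proposition}\label{prop:cover}
Let $a=\alpha m+\bar a$ and $b=\beta m+\bar b$ with $\bar a+\bar b=t$ and $1\le\alpha\le\beta$. If $\beta=1$, assume that $m\ge4t$. Then there is a disjoint union $P\subseteq W(a,b)$ of boxes which contains all words of area less than $c=tm(\alpha+\beta)+\eps$ and no word of rank at most $t$.
\end{proposition}
\begin{proof}
For $w\in W(a,b)$, let $u$ be the shortest prefix with $\bar a+1$ ones, and put $j=|u|_0$. The words with $j>\beta m$ are not put into $P$. For the others, let $u'$ be the shortest suffix with $\bar b$ zeros, and put $i=|u'|_1$. This suffix is disjoint from $u$. The words with given $u$ and $u'$ form the class
\[
 u\,W(a',b')\,u',\qquad a'=\alpha m-1-i,\quad b'=\beta m-j .
\]
If $(a',b')$ is good, we put the whole class into $P$. Otherwise we take the boxes given by the first claim of Lemma~\ref{lem:cover} for $W(a',b')$, enclosed between $u$ and $u'$.

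Each box of $P$ has at least $\bar a+1$ ones in its fixed prefix and at least $\bar b$ zeros in its fixed suffix. Its variable part has more than $t$ ones and more than $t$ zeros. So wherever one of its words is cut, the ones before the cut and the zeros after it number at least $t+1$. Hence $P$ contains no word of rank at most $t$.

We claim that every $w\notin P$ satisfies
\begin{equation}\label{eq:area}
 A(w)\ge\alpha(\beta-1)rm+D,\qquad D=\min\bigl\{rm,\ \tfrac14(m-t)(3m+t)\bigr\}.
\end{equation}
Every zero of $u$ is followed by at least $\alpha m$ ones, which settles the case $j>\beta m$. Now let $w=uw'u'$ with $w'\in W(a',b')$. Then $(a',b')$ is not good, and $A(w')\ge mf(a')\lfloor b'/m\rfloor$. With $i_0=\min(i,\alpha r)$ we have $f(a')\ge\alpha r-i_0$, and so
\[
 A(w)\ge\alpha mj+ib'+A(w')\ge\alpha mj+\alpha rm\lfloor b'/m\rfloor+i_0\overline{b'} .
\]
For $j=0$ this equals $\alpha\beta rm$, and \eqref{eq:area} follows. For $j>0$ write $j=\gamma m+j_0$ with $1\le j_0\le m$. Then $\lfloor b'/m\rfloor=\beta-1-\gamma$ and $\overline{b'}=m-j_0$, so
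\[
 A(w)\ge\alpha(\beta-1)rm+mj_0+i_0(m-j_0).
\]
If $j_0\ge r$, we are done. Let $j_0<r$. As $(a',b')$ is not good, we have $i+j_0>r$, and hence $i_0\ge m-t-j_0$. This gives
\[
 mj_0+i_0(m-j_0)\ge m(m-t)-j_0(m-t-j_0)\ge\tfrac14(m-t)(3m+t),
\]
and \eqref{eq:area} is proved.

It remains to compare \eqref{eq:area} with $c$. If $\beta=1$, then $m\ge4t$ gives $D\ge2tm+1\ge c$. Let $\beta\ge2$. From $m\ge3t$ and $t\ge2$ we get $r\ge2t-1$ and $D\ge(t+1)m+\eps$. The number $x=\alpha(\beta-1)$ satisfies $x\ge\alpha+\beta-2\ge1$. Therefore
\[
 A(w)\ge m\bigl((2t-1)x+t+1\bigr)+\eps\ge tm(x+2)+\eps\ge c. \qedhere
\]
\end{proof}

\section{The complete series of large sets}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
By Lemmas~\ref{lem:adm} and~\ref{lem:periodic}, it suffices to prove $(R_m)$ for all $m\in M$. All parameters occurring in these statements are admissible by Lemma~\ref{lem:adm}. So $(R_m)$ holds for $m\le m_0$ by assumption. We show that $(R_m)$ implies $(R_{Nm})$ for $m\in M$ with $m\ge m_0$.

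Let $n=Nm$, $v=n+t$ and $t<a<n$, and put $b=v-a$. By duality we may assume $a\le b$. Remainders are taken modulo $m$, so $\bar v=t$. If $\bar a>t$, then Lemma~\ref{lem:periodic} gives an $\LS_q[N](t,a,v)$.

Otherwise $a=\alpha m+\bar a$ and $b=\beta m+\bar b$ with $\bar a+\bar b=t$, $1\le\alpha\le\beta$ and $\alpha+\beta=N$. Here $\beta=1$ occurs only for $N=2$. Proposition~\ref{prop:cover} provides a set $P$ as required in Proposition~\ref{prop:complete}, so only \eqref{eq:room} remains to be checked.

Put $q_0=3$ for $N=2$ and $q_0=2$ otherwise, so that $q\ge q_0$. The numbers $a-2t$ and $b-t$ are at least $t$, and their sum is $n-2t$. Hence
\[
 (a-t)b-c=(a-2t)(b-t)-t^2-\eps\ge t(n-4t)-1 .
\]
We have $E_t(a)\le(3v)^t$, $\binom vt\le v^t/2$ and $N(N-1)/2\le N^t/q_0$. So the left side of \eqref{eq:room} is at most $(3Nv^2)^t/q_0$, and \eqref{eq:room} holds as soon as
\[
 3Nv^2\le q_0^{\,n-4t}.
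\]
For $N=2$ we have $n\ge8t\ge16$, and $3Nv^2\le8n^2\le3^{n/2}\le3^{n-4t}$. For odd $N$ we have $t\le n/9$ and $N\le n/6$. If $n\ge27$, this gives $3Nv^2\le n^3\le2^{5n/9}\le2^{n-4t}$.

If $N$ is odd and $n<27$, then $N=3$ and $6\le m\le8$. Since $m\in M$, this forces $m=6$, $t=2$, $v=20$ and $c=36$. The three possible pairs $(a,b)$ are checked in Table~\ref{tab:check}.
\end{proof}

\begin{table}[ht]
\centering
\caption{Inequality \eqref{eq:room} for $N=3$, $t=2$ and $v=20$}\label{tab:check}
$\begin{array}{cccc}
(a,b)&E_2(a)&6\cdot190\cdot E_2(a)&(a-2)b-36\\\hline
(6,14)&832&948\,480<2^{20}&20\\
(7,13)&1216&1\,386\,240<2^{21}&29\\
(8,12)&1672&1\,906\,080<2^{21}&36
\end{array}$
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $d=2$ and $m_0=6$. Statement (i) implies (ii), and (ii) is equivalent to (iii) by Lemma~\ref{lem:adm}. By (iii), the only admissible parameters with $v\le8$ are $v=8$ and $k\in\{3,4,5\}$. They are realized in \cite{BKOW} for $k=3$, in \cite{KLW} for $k=4$, and by duality for $k=5$. So Theorem~\ref{thm:red} shows that (ii) implies (i).
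\end{proof}

\begin{remark}\label{rem:density}
Write $\lfloor v/2\rfloor$ and $\lfloor k/2\rfloor$ in base $3$. If they have the digits $1$ and $2$, respectively, in some common position, then condition (iii) holds. The proportion of pairs for which this happens in none of the lowest $J$ positions is $(8/9)^J$. Hence an $\LS_2[3](2,k,v)$ exists for almost all pairs $k\le v$.
\end{remark}

\begin{remark}
For other fields our result is conditional, since we do not construct the initial large sets required in Theorem~\ref{thm:red}. For $t=2$ and $N=3$, these are $\LS_q[3](2,k,8)$ with $k\in\{3,4\}$ if $q\equiv2\pmod3$, and $\LS_q[3](2,k,11)$ with $k\in\{3,4,5\}$ if $q\equiv1\pmod3$. Similarly, the parameters $\LS_3[7](2,3,8)$ and $\LS_3[7](2,4,8)$ are left open in \cite{KLW}. If both are realizable, then so is every admissible $\LS_3[7](2,k,v)$.
\end{remark}

Table~\ref{tab:new} lists the new large sets with $v\le40$ and $k\le v/2$. They are exactly the entries marked as open in the overview table of \cite{KLW}.

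\begin{table}[ht]
\centering
\caption{New large sets $\LS_2[3](2,k,v)$ with $v\le 40$, up to duality}\label{tab:new}
\begin{tabular}{cl|cl|cl}
$v$&$k$&$v$&$k$&$v$&$k$\\\hline
20&6--8&25&8--12&30&13--15\\
21&6--9&26&12, 13&31&14, 15\\
22&6--10&27&12, 13&38&6--8, 12--14\\
23&6--11&28&12--14&39&6--9, 12--15\\
24&7--12&29&12--14&40&6--10, 12--16
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{AN} S.~Ajoodani-Namini. All block designs with $b=\binom vk/2$ exist. \emph{Discrete Math.} 179 (1998), 27--35.
\bibitem{Bra} M.~Braun. $q$-Analogs of $t$-wise balanced designs from Borel subgroups. arXiv:1308.1829.
\bibitem{BKKL} M.~Braun, M.~Kiermaier, A.~Kohnert and R.~Laue. Large sets of subspace designs. \emph{J. Combin. Theory Ser. A} 147 (2017), 155--185. arXiv:1411.7181.
\bibitem{BKOW} M.~Braun, A.~Kohnert, P.~R.~J. \"Osterg{\aa}rd and A.~Wassermann. Large sets of $t$-designs over finite fields. \emph{J. Combin. Theory Ser. A} 124 (2014), 195--202.
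\bibitem{Cam} P.~J. Cameron. Generalisation of Fisher's inequality to fields with more than one element. In \emph{Combinatorics}, London Math. Soc. Lecture Note Ser. 13 (1974), 9--13.
\bibitem{Del76} P.~Delsarte. Association schemes and $t$-designs in regular semilattices. \emph{J. Combin. Theory Ser. A} 20 (1976), 230--243.
\bibitem{Del78} P.~Delsarte. Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.
\bibitem{ES} T.~Etzion and N.~Silberstein. Error-correcting codes in projective spaces via rank-metric codes and Ferrers diagrams. \emph{IEEE Trans. Inform. Theory} 55 (2009), 2909--2919.
\bibitem{FLV} A.~Fazeli, S.~Lovett and A.~Vardy. Nontrivial $t$-designs over finite fields exist for all $t$. \emph{J. Combin. Theory Ser. A} 127 (2014), 149--160.
\bibitem{Fra} P.~Frankl. Intersection theorems and mod $p$ rank of inclusion matrices. \emph{J. Combin. Theory Ser. A} 54 (1990), 85--94.
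\bibitem{FY} A.~Frumkin and A.~Yakir. Rank of inclusion matrices and modular representation theory. \emph{Israel J. Math.} 71 (1990), 309--320.
\bibitem{KSS} P.~Keevash, A.~Sah and M.~Sawhney. The existence of subspace designs. arXiv:2212.00870.
\bibitem{KT} G.~B. Khosrovshahi and B.~Tayfeh-Rezaie. Root cases of large sets of $t$-designs. \emph{Discrete Math.} 263 (2003), 143--155.
\bibitem{KL} M.~Kiermaier and R.~Laue. Derived and residual subspace designs. \emph{Adv. Math. Commun.} 9 (2015), 105--115.
\bibitem{KLW} M.~Kiermaier, R.~Laue and A.~Wassermann. A new series of large sets of subspace designs over the binary field. \emph{Des. Codes Cryptogr.} 86 (2018), 251--268. arXiv:1603.06976.
\bibitem{Tho} S.~Thomas. Designs over finite fields. \emph{Geom. Dedicata} 24 (1987), 237--242.
\end{thebibliography}
\end{document}
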